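# Kleene algebra with commutativity conditions has a short undecidability proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azevedo de Amorim, Zhang and Gaboardi showed that Kleene algebra with commutativity conditions on primitives is undecidable, and indeed $\Sigma^0_1$-complete, even without its induction axioms. We give a short proof of this theorem, in which words encode candidate *invariants* of a machine instead of its runs. The proof needs only three letters, so it covers every non-transitive commuting relation.

## 1 Introduction

*Kleene algebra* is the algebra of choice, sequencing and iteration. Its equations can be checked mechanically, which makes it a useful tool for comparing programs. To express that two actions $a$ and $c$ are independent, one adds a *commutativity condition* $ac=ca$.

Such conditions destroy decidability. For regular languages this is classical [5, 6]. For equations derivable from the axioms, it was proved by Kuznetsov [7] and, independently, by Azevedo de Amorim, Zhang and Gaboardi [2]. The latter authors cover every theory between regular languages and *pre-Kleene algebra*, whose only law for iteration is $e^*=1+ee^*$.

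We reprove their theorem in full. As in [2], we assign to each machine an inequality that is derivable if the machine accepts, and false for languages if it rejects. We view the machine as a graph on $\mathbb N$, where acceptance means that $1$ is reachable from $0$. The left side of our inequality lists the finite sets that contain $0$ but not $1$. The right side matches such a set when some edge leaves it. If the machine rejects, its reachable set is a counterexample. If it accepts, every such set is left by an edge of the accepting path, which finitely many unfoldings suffice to check.

**On the earlier proofs.** In [2] and [7], the transitions of the machine occur under a star on the left side. Bounding that star from above without induction is the main work of [2]. It takes a theory of derivatives and finite-state terms, two expansion lemmas, bounded-output terms and representable relations. Our left side is one fixed term. The machine occurs only on the right, where we just need to know which strings are matched, so none of those tools is needed. The only outside result we use, beyond elementary computability, is that counter machines simulate Turing machines.

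**Structure of the paper.** Section 2 fixes notation. Section 3 defines the inequality, states its soundness and completeness, and derives the main theorem. Section 4 proves soundness and completeness. Section 5 discusses related work. Two routine lemmas are checked in Appendix A.

## 2 Kleene Algebra and Commutable Sets

We use the terminology of [2]. A *pre-Kleene algebra* is an idempotent semiring with an operation $(-)^*$ such that $e^*=1+ee^*$. We write $e\le f$ for the equation $e+f=f$. In this order, sums are least upper bounds and products are monotone. A *Kleene algebra* also satisfies the induction axioms $ef\le f\Rightarrow e^*f\le f$ and $fe\le f\Rightarrow fe^*\le f$.

Unfolding $N$ times gives the only property of the star that our derivations use:

$$e^*=\sum_{i<N}e^i+e^Ne^*. \tag{1}$$

### 2.1 Commuting Conditions

A *commutable set* is a set $X$ of letters with a reflexive, symmetric relation $\sim$. The monoid $\mathcal SX$ consists of the *strings* over $X$, taken up to swapping adjacent letters related by $\sim$. *Terms* are built from letters with $0$, $1$, sum, product and star. We write $\mathcal TX$ for the terms modulo the pre-Kleene algebra axioms and the commutation of related letters. Adding the induction axioms gives $\mathcal KX$.

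Throughout, $X$ is finite and $\sim$ is not transitive. We can therefore fix letters $a,b,c$ with

$$a\sim c,\qquad b\sim c,\qquad a\not\sim b.$$

A *word* is a string over $\{a,b\}$. Every string over $\{a,b,c\}$ can be written uniquely as $wc^j$, where $w$ is a word.

### 2.2 Regular Languages

Each term $e$ denotes a language $l(e)\subseteq\mathcal SX$ in the usual way. These languages form a Kleene algebra $\mathcal LX$ in which related letters commute. Hence equality in $\mathcal TX$ implies equality in $\mathcal KX$, which implies equality in $\mathcal LX$. For single strings there is a converse, also noted in [2].

**Lemma 1.** *If $s\in l(e)$, then $s\le e$ in $\mathcal TX$.*

**Definition 2.** An *intermediate theory* is a set of equations between terms that includes every equation valid in $\mathcal TX$, and only equations valid in $\mathcal LX$.

## 3 Undecidability via Effective Inseparability

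We work with counter machines, whose counters we name by primes.

**Definition 3.** A *counter machine* $M$ has finitely many counters, a set of states $\{2,\dots,k-1\}$, and an initial state $\dot q$. Each state carries one instruction:

- $\mathsf{Inc}(p,q')$: increment counter $p$ and go to $q'$.
- $\mathsf{If}(p,q',q'')$: if counter $p$ is zero, go to $q'$; otherwise, decrement it and go to $q''$.
- $\mathsf{Halt}(1)$ or $\mathsf{Halt}(0)$: *accept* or *reject*, respectively.

The machine starts in $\dot q$ with all counters at zero.

By Minsky's theorem [8, Chapters 11 and 14], from a Turing machine and an input we can compute a counter machine with the same outcome: accepting, rejecting or running forever. (An initial block of increments loads the input.)

We encode the configuration with state $q$ and counter values $n_p$ by the number $k\prod_p p^{n_p}+q$. Each instruction then becomes a finite set of *rules* $\alpha t+i\to\beta t+j$, where $\alpha,\beta,i,j\in\mathbb N$ are constants.

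**Definition 4 (The graph of a machine).** The rules of $M$ are $0\to k+\dot q$ and, for each state $q$, the following:

| Instruction at $q$ | Rules |
|---|---|
| $\mathsf{Inc}(p,q')$ | $kt+q\to kpt+q'$ |
| $\mathsf{If}(p,q',q'')$ | $k(pt+r)+q\to k(pt+r)+q'$ for each $0<r<p$, and $kpt+q\to kt+q''$ |
| $\mathsf{Halt}(1)$ | $kt+q\to 1$ |
| $\mathsf{Halt}(0)$ | none |

The *graph* of $M$ has vertex set $\mathbb N$. Its *edges* $m\to n$ are the instances of these rules with $t\in\mathbb N$.

**Lemma 5.** *If $M$ accepts, there is a path from $0$ to $1$. If $M$ rejects, the set of vertices reachable from $0$ is finite and does not contain $1$.*

Next, we turn the rules into terms.

**Definition 6.** For terms $y$ and $z$, let

$$R(y,z)\triangleq\sum_{\alpha t+i\,\to\,\beta t+j}(y^\alpha z^\beta)^*\,y^iz^j,$$

where the sum ranges over the finitely many rules of $M$. Put $x\triangleq a+b$ and $D\triangleq xc$, and let

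$$
\begin{aligned}
P&\triangleq R(x,1+c)\,b\,x^*,\\
E&\triangleq\bigl(R(x,c)\,b\,x^*a+R(c,x)\,a\,x^*b\bigr)\,c\,D^*.
\end{aligned}
$$

The inequality associated with $M$ is

$$bac^2D^*\;\le\;P+ED^*. \tag{2}$$

We prove the following two results in Section 4.

**Theorem 7 (Soundness).** *If $M$ rejects, then (2) fails in $\mathcal LX$.*

**Theorem 8 (Completeness).** *If $M$ accepts, then (2) holds in $\mathcal TX$.*

The main theorem follows because acceptance and rejection are effectively inseparable. This step is classical [9], and Kuznetsov [7] first applied it to the present problem. We give the diagonal argument directly.

**Theorem 9 (Undecidability and complexity).** *Let $X$ be a finite commutable set whose relation is not transitive. Every intermediate theory over $X$ is undecidable, and every recursively enumerable one is $\Sigma^0_1$-complete. In particular, equality is undecidable in $\mathcal TX$, $\mathcal KX$ and $\mathcal LX$, and is $\Sigma^0_1$-complete in the first two.*

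*Proof.* Let $\Theta$ be an intermediate theory. For a Turing machine $T$, let $\eta(T)$ be the inequality (2) for the counter machine that simulates $T$ on its own code. The map $\eta$ is computable. By Theorems 7 and 8, we have $\eta(T)\in\Theta$ if $T$ accepts its own code, and $\eta(T)\notin\Theta$ if $T$ rejects it.

Suppose that $\Theta$ is recursively enumerable, and let $A\subseteq\mathbb N$ be any recursively enumerable set. Given $n$, construct the following machine $T_n$. On the code of a machine $T$, it interleaves the semi-decision procedures for $n\in A$ and for $\eta(T)\in\Theta$. It accepts if the former succeeds first, and rejects if the latter does.

Run $T_n$ on its own code. It cannot reject: it would do so only after finding $\eta(T_n)\in\Theta$, whereas rejection implies $\eta(T_n)\notin\Theta$. Therefore:

- If $n\in A$, then $T_n$ halts, so it accepts, and $\eta(T_n)\in\Theta$.
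- If $\eta(T_n)\in\Theta$, then $T_n$ halts, so it accepts, and $n\in A$.

Thus $n\mapsto\eta(T_n)$ is a many-one reduction from $A$ to $\Theta$, and $\Theta$ is $\Sigma^0_1$-complete. This applies to $\mathcal TX$ and $\mathcal KX$, whose derivations can be enumerated.

Finally, a decidable intermediate theory would be recursively enumerable, hence $\Sigma^0_1$-complete, which is impossible. ∎

**Remark 10.** Theorem 9 contains the Undecidability and Complexity theorems of [2]. Their commutable set is $X=\{0_l,1_l,0_r,1_r\}$, where distinct letters commute exactly when their subscripts differ. So we may take $(a,b,c)=(0_l,1_l,0_r)$. They consider any set $Y$ with a computable map $l':\mathcal TX\to Y$ through which $l$ factors. The equations $e=f$ with $l'(e)=l'(f)$ form an intermediate theory, which $l'$ reduces to equality on $Y$. Hence equality on $Y$ is undecidable. If it is recursively enumerable, then so is that theory, and both are $\Sigma^0_1$-complete.

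## 4 Representing Invariants

### 4.1 Words as Sets

Number the positions of a word $w$ from $0$, and let $[w]\subseteq\mathbb N$ be the set of positions that carry $b$. An edge $m\to n$ *leaves* $w$ if $m\in[w]$ and $n\notin[w]$.

Write $\hat w\triangleq wc^{|w|}$. The language of $D^*$ consists of all the strings $\hat w$. The language of $bac^2D^*$ consists of those where $w$ begins with $ba$, so that $0\in[w]$ and $1\notin[w]$.

An edge can leave $w$ by landing past its end or by landing on an $a$. The terms $P$ and $E$ detect these two cases.

**Lemma 11.** *For every word $w$:*

1. *$\hat w\in l(P)$ if and only if some edge $m\to n$ with $n\ge|w|$ leaves $w$.*
2. *$\hat w\in l(E)$ if and only if some edge $m\to n$ with $n<|w|$ leaves $w$.*

*Proof.* If $l(yz)=l(zy)$, then $(y^\alpha z^\beta)^ty^iz^j$ and $y^{\alpha t+i}z^{\beta t+j}$ have the same language, so

$$l(R(y,z))=\bigcup_{m\to n}l(y^mz^n).$$

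This applies to all three uses of $R$, since $c$ commutes with $a$ and $b$. Below, $u,v,v'$ range over words and $m\to n$ ranges over edges.

(1) The strings of $l(P)$ are the $ubv\,c^j$ with $|u|=m$ and $j\le n$. The string $\hat w$ has this form exactly when $m\in[w]$ and $|w|\le n$.

(2) The strings of $l(E)$ are those of the two forms

$$ubvav'\,c^{\,n+1+|v'|}\quad\text{with }|u|=m,\qquad\qquad uavbv'\,c^{\,m+1+|v'|}\quad\text{with }|u|=n.$$

A string of the first form equals $\hat w$ exactly when $w=ubvav'$ and $|w|=n+1+|v'|$. The last equation says that the displayed $a$ is at position $n$. So $\hat w$ has the first form exactly when $w$ has $b$ at position $m$ and $a$ at position $n$, with $m<n$. Symmetrically, it has the second form exactly when the same holds with $n<m$. An edge that leaves $w$ has $m\ne n$, so these cases are exhaustive. ∎

### 4.2 Putting Everything Together

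*Proof of Theorem 7.* By Lemma 5, the set of vertices reachable from $0$ equals $[w]$ for some word $w$ beginning with $ba$. Then $\hat w\in l(bac^2D^*)$. No edge leaves $w$, so by Lemma 11, $\hat w$ lies in neither $l(P)$ nor $l(E)$. Since $E$ ends with $D^*$, we have $l(ED^*)=l(E)$. Hence $\hat w\notin l(P+ED^*)$. ∎

*Proof of Theorem 8.* By Lemma 5, there is a path from $0$ to $1$. Choose $N$ larger than all its vertices. Unfold $D^*$ by (1), $N-2$ times. Distributing and commuting letters gives, in $\mathcal TX$,

$$bac^2D^*=\sum_{|w|<N}\hat w+\sum_{|w|=N}\hat wD^*,$$

where both sums range over words beginning with $ba$. It suffices to bound each summand by $P+ED^*$.

For each such $w$, the path starts inside $[w]$ and ends outside it. So one of its edges $m\to n$ leaves $w$, and $n<N$. We apply Lemma 11 and then Lemma 1.

- If $|w|<N$, then $\hat w\in l(P+E)$, so $\hat w\le P+E\le P+ED^*$.
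- If $|w|=N$, then $n<|w|$ and $\hat w\in l(E)$. So $\hat w\le E$, and $\hat wD^*\le ED^*$. ∎

## 5 Conclusion and Related Work

The closest work is that of Azevedo de Amorim, Zhang and Gaboardi [2]. We take from them the statement to be proved, its division into soundness for languages and completeness for pre-Kleene algebra, and the device of absorbing the remainder of an unfolding into the right side. What differs is the inequality. Theirs compares two copies of a run, and its derivation follows the machine step by step. Ours tests a set for closure, and its derivation is a single application of (1). It also needs no recoding into a binary alphabet. The Rocq formalization by Stratton-Smith and Azevedo de Amorim [10] follows the route of [2], through finite-state terms and representable relations.

Kuznetsov [7] proved $\Sigma^0_1$-completeness for Kleene algebra over four letters. He encodes looping Turing machines through the Post correspondence problem, and his derivations use the induction axioms. Xu, Zhou, Walker and Kincaid [11] extended undecidability for Kleene algebra to all non-transitive relations. Their result holds even for the universality problem, which we do not treat. They combine Kuznetsov's method with a construction inspired by Ibarra [5] and with their own completeness theorem for transitive relations. To our knowledge, the three-letter case of Theorem 9 is new for pre-Kleene algebra. The hypothesis on $X$ cannot be dropped, since equality in $\mathcal LX$ is decidable when $\sim$ is transitive [1].

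The parts of our encoding have older sources. Storing counters as prime exponents is due to Minsky [8], and computing with affine rules on residue classes to Conway [3]. Describing a machine by closure conditions on one set of numbers is in the spirit of Downey's proof [4] that Presburger arithmetic with a unary predicate is undecidable. Using one commuting letter to compare lengths within a word goes back to Ibarra [5]. Our contribution is to combine them into an inequality whose derivation reduces to finitely many membership checks.

## A Detailed Proofs

*Proof of Lemma 1.* We use induction on the syntax of $e$. The cases of $0$, $1$ and letters are immediate.

- If $s\in l(e_1+e_2)$, then $s\in l(e_i)$ for some $i$, so $s\le e_i\le e_1+e_2$.
- If $s\in l(e_1e_2)$, then $s=s_1s_2$ with $s_i\in l(e_i)$, so $s\le e_1e_2$.
- If $s\in l(f^*)$, then $s=s_1\cdots s_n$ with each $s_i\in l(f)$, so $s\le f^n\le f^*$ by (1). ∎

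*Proof of Lemma 5.* The rules of a state $q$ apply only to numbers congruent to $q$ modulo $k$, and $2\le q<k$. So the only edge from $0$ goes to $k+\dot q$, the code of the initial configuration.

Now consider a code $kh+q$, where $h=\prod_p p^{n_p}$. Counter $p$ is zero exactly when $p\nmid h$. Incrementing it multiplies $h$ by $p$, and decrementing it divides $h$ by $p$. Hence the code of a non-halting configuration has exactly one successor, the code of the next configuration. The code of an accepting configuration has an edge to $1$, and the code of a rejecting one has no outgoing edge.

An accepting run thus gives a path from $0$ to $1$. For a rejecting run, the reachable vertices are $0$ and the finitely many codes along the run, all of which exceed $1$. ∎
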